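\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{remark}[theor]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[Perfect dyadic operators and the local $T(b)$ theorem]{A short route to perfect dyadic operators and the local $T(b)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auscher and Yang that a singular integral operator differs from a perfect dyadic one by an operator bounded on $L^p$, $1<p<\infty$. We also prove their local $T(b)$ theorem, for $1/p+1/q\le 1$, without quoting the perfect dyadic case. That case is settled by first controlling $T1-T^*1$, with no twisted martingale transforms.
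\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give short, self-contained proofs of the two results of P. Auscher and Q. X. Yang \cite{AY}.

Local $T(b)$ theorems originate with M. Christ \cite{C}, who tested an operator on one bounded function of mean $1$ for each cube. In \cite{AHMTT}, boundedness of the test functions was relaxed to $L^p$ conditions, for the model class of perfect dyadic operators. These operators do not spread a function with integral $0$ outside a dyadic cube that supports it. The main theorem of \cite{AY} links the model to standard operators. Definitions are recalled in Section \ref{sec:sio}.

\begin{theor}[\cite{AY}]\label{theor:dec}
Every singular integral operator $T$ whose kernel is locally bounded on $\RR^n\times\RR^n$ splits as $T=\TT+\T$, where $\TT$ is a perfect dyadic singular integral operator and $\T$ is bounded on $L^p(\RR^n)$ for all $1<p<\infty$.
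\end{theor}

Its application is the following, where $\|f\|_{p,Q}=|Q|^{-1/p}\|f\|_{L^p(Q)}$.

\begin{theor}[\cite{AY}]\label{theor:tb}
Let $T$ be as above, and let $1<p,q\le\infty$ satisfy $1/p+1/q\le1$. Suppose that every dyadic cube $Q$ supports two functions $b^1_Q,b^2_Q$ with
\begin{equation}\label{eq:mean}
\int_Q b^1_Q=\int_Q b^2_Q=|Q|,
\end{equation}
\begin{equation}\label{eq:test}
\|b^1_Q\|_{p,Q}+\|b^2_Q\|_{q,Q}+\|Tb^1_Q\|_{q',Q}+\|T^*b^2_Q\|_{p',Q}\le C_0,
\end{equation}
where $C_0$ is independent of $Q$. Then $T$ has a bounded extension to $L^2(\RR^n)$.
\end{theor}

In \cite{AY}, the operator $\T$ is cut into pieces according to the distance between cubes. The pieces are estimated on $L^2$, on the dyadic Hardy space and on $L^\infty$, and then summed. Theorem \ref{theor:tb} is deduced by quoting \cite{AHMTT}. Other proofs of Theorem \ref{theor:tb} use adapted martingale differences \cite{AR}, random grids \cite{LV2} or suppressed operators \cite{HN}. See \cite{H} for an earlier partial result and \cite{MMP} for recent extensions. The shortest treatment of the model case that we know, \cite{LV1}, rests on $L^p$ inequalities for twisted martingale transforms.

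We keep the operator $\T$ of \cite{AY}, but we do not cut it. Its $L^2$ bound comes from translating a step function, and the remaining bounds come from H\"ormander's condition, which can be read off the kernel. For the model case we proceed in two steps. The averages of $b^2Tb^1-b^1T^*b^2$ form a bounded martingale until a stopping time, and its increments control those of $T1-T^*1$. Once this is known, the same identity with $b^2$ replaced by $1$ controls $T^*1$. Both steps use only orthogonality in $L^2$.

Several ingredients are borrowed. The telescoping identity is from \cite{BCR}, and the correction that makes an operator vanish on constants is that of Coifman and Meyer \cite{CM}. That translating Haar functions costs only a logarithm goes back to T. Figiel \cite{F}. A smooth counterpart of our translation argument occurs in K. Li's recent work on Dini kernels \cite{L}. The stopping cubes, the use of the products $b^2Tb^1$ and $b^1T^*b^2$, and the final absorption follow \cite{AHMTT}, and \eqref{eq:cotlar} is a dyadic form of the Cotlar inequality in \cite{HN}. Expanding the reciprocal of an average is a familiar device \cite{CJS,AR,LV1}. The two-step argument is, to our knowledge, new.

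\section{Removing a bounded operator}\label{sec:remove}

Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$, let $E_j$ be the operator of averaging over these cubes, and let $\Delta_j=E_{j+1}-E_j$. The bracket $\langle g,f\rangle=\int gf$ is bilinear, and adjoints refer to it. We use the same letter for an integral operator and its kernel. The following estimate is proved in Section \ref{sec:proofkey}.

\begin{theor}\label{theor:key}
Let $w\ge0$ satisfy $A=\int_{\RR^n}w(z)\log(2+|z|)\,dz<\infty$. Let $\theta_j$, $j\in\ZZ$, be integral operators such that
\begin{equation}\label{eq:theta}
|\theta_j(x,y)|\le 2^{nj}w(2^j(y-x)),\qquad \theta_j=\Delta_j\theta_jE_{j+1},\qquad \theta_j1=0.
\end{equation}
Then $\Theta=\sum_j\theta_j$ converges strongly on $L^2$. It is bounded on $L^p$, $1<p<\infty$, with norm at most $C(n,p)A$. It also maps the dyadic Hardy space $H^1_d$ into $L^1$, and $L^\infty$ into dyadic $\mathrm{BMO}$.
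\end{theor}

This contains \cite[Theorem 2.1]{AY} and its logarithmic variant, since the operators $\mathcal U$, $\mathcal V$, $\mathcal W^*$ there have this form.

Now let $T$ be an operator with a locally bounded kernel $K$, so that $\langle g,Tf\rangle=\iint g(x)K(x,y)f(y)\,dx\,dy$ makes sense for integrable $f,g$ with compact support. We start from
\begin{equation}\label{eq:bcr}
E_{j+1}TE_{j+1}-E_jTE_j=\Delta_jTE_{j+1}+(\Delta_jT^*E_j)^*.
\end{equation}
Let $\sigma_j$ and $\tilde\sigma_j$ be the kernels of $\Delta_jTE_{j+1}$ and $\Delta_jT^*E_j$, replaced by $0$ on the diagonal blocks $Q\times Q$, $Q\in\D_j$. Suppose that for some $s>0$,
\begin{equation}\label{eq:sigma}
|\sigma_j(x,y)|+|\tilde\sigma_j(x,y)|\lesssim 2^{nj}(1+2^j|x-y|)^{-n-s}.
\end{equation}
Put
\[
\theta_jf=\sigma_jf-(\sigma_j1)E_jf,\qquad \tilde\theta_jf=\tilde\sigma_jf-(\tilde\sigma_j1)E_jf.
\]
This changes the kernels only on the diagonal blocks, and there by $O(2^{nj})$. The functions $\sigma_j1$ and $\tilde\sigma_j1$ are fixed by $\Delta_j$. Hence both families satisfy \eqref{eq:theta} with $w(z)=C(1+|z|)^{-n-s}$, and
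\[
\T=\sum_j(\theta_j+\tilde\theta_j^*)
\]
is bounded on $L^p$ for all $1<p<\infty$.

\begin{lemma}\label{lemma:perfect}
Let $f,g$ be bounded with compact support. If one of them is supported in a dyadic cube $Q$ and has integral $0$, and the other vanishes on $Q$, then $\langle g,Tf\rangle=\langle g,\T f\rangle$.
\end{lemma}

\begin{proof}
Let $Q\in\D_i$. For every $j$,
\[
\langle E_{j+1}g,TE_{j+1}f\rangle-\langle E_jg,TE_jf\rangle=\langle g,(\theta_j+\tilde\theta_j^*)f\rangle .
\]
For $j\ge i$ this is \eqref{eq:bcr}, because $g(x)f(y)$ vanishes on the diagonal blocks. For $j<i$ all terms are zero, because $E_{j+1}$ annihilates $f$ or $g$. Now sum over $j$. The left side telescopes to $\langle g,Tf\rangle$, since $K$ is locally bounded and $E_jf\to f$, $E_jg\to g$ in $L^1$ as $j\to+\infty$, with supports in a fixed compact set.
\end{proof}

\section{The case of singular integral operators}\label{sec:sio}

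A singular integral operator is a continuous map from test functions to distributions whose kernel satisfies, for some $0<s\le1$,
\begin{equation}\label{eq:size}
|K(x,y)|\le C|x-y|^{-n},
\end{equation}
\begin{equation}\label{eq:reg}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^s}{|x-y|^{n+s}}
\end{equation}
whenever $x\ne y$ and $|x-x'|\le\frac12|x-y|$.

All cubes have sides parallel to the axes. If $Q,R$ are cubes with disjoint interiors and $1<r<\infty$, we have Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_Q\int_R\frac{|g(x)||f(y)|}{|x-y|^n}\,dy\,dx\le C(n,r)\|g\|_{r'}\|f\|_r .
\end{equation}
Indeed, we may assume that $x_1>0>y_1$. Young's inequality in the other variables reduces \eqref{eq:hardy} to Hilbert's inequality, which says that the kernel $1/(t+t')$ is bounded on $L^r(0,\infty)$.

We call $\TT$ a perfect dyadic singular integral operator if the following holds for all $1<r<\infty$ and all compactly supported $f\in L^r$, $g\in L^{r'}$.
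\begin{enumerate}
\item[(P1)] The form $\langle g,\TT f\rangle$ is defined, and it is bounded on $L^{r'}(Q)\times L^r(Q)$ for each cube $Q$, with a bound that may depend on $Q$.
\item[(P2)] There is a kernel $\KK$ satisfying \eqref{eq:size} such that $\langle g,\TT f\rangle=\iint g(x)\KK(x,y)f(y)\,dx\,dy$ when $f,g$ are supported in cubes with disjoint interiors.
\item[(P3)] $\langle g,\TT f\rangle=0$ when one of $f,g$ is supported in a dyadic cube and has integral $0$, and the other vanishes on that cube.
\end{enumerate}
These conditions imply the four required in \cite{AY}, for both $\TT$ and $\TT^*$.

\begin{proof}[Proof of Theorem \ref{theor:dec}]
We first check \eqref{eq:sigma}. Let $x,y$ lie in distinct cubes $Q,R\in\D_j$, and let $Q',R'$ be the children containing them. Then $\sigma_j(x,y)$ is the average of $K$ over $Q'\times R'$ minus its average over $Q\times R'$. If $|x-y|\ge4\sqrt n\,2^{-j}$, this is $O(2^{-js}|x-y|^{-n-s})$ by \eqref{eq:reg}. Otherwise, both averages are $O(2^{nj})$ by \eqref{eq:size} and \eqref{eq:hardy}. The same applies to $\tilde\sigma_j$, with $K(y,x)$ and $R$ in place of $K(x,y)$ and $R'$.

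Thus Section \ref{sec:remove} provides $\T$, and we set $\TT=T-\T$. Property (P1) holds for both $T$ and $\T$. By density and \eqref{eq:hardy}, it suffices to check (P2) and (P3) for bounded $f,g$. Then (P3) is Lemma \ref{lemma:perfect}, and (P2) follows by dominated convergence from \eqref{eq:hardy} and
\[
\sum_j\big(|\theta_j(x,y)|+|\tilde\theta_j(y,x)|\big)\lesssim\sum_j2^{nj}(1+2^j|x-y|)^{-n-s}\lesssim|x-y|^{-n}. \qedhere
\]
\end{proof}

The model case of Theorem \ref{theor:tb}, due to \cite{AHMTT}, reads as follows. We prove it in Section \ref{sec:proofmodel}.

\begin{theor}\label{theor:model}
Let $1<p,q\le\infty$ with $1/p+1/q\le1$. A perfect dyadic singular integral operator $T$ for which there are functions $b^1_Q,b^2_Q$ as in Theorem \ref{theor:tb} is bounded on $L^2(\RR^n)$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{theor:tb}]
Choose $1<r<\infty$ with $q'\le r\le p$, so that also $p'\le r'\le q$. Then
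\[
\|\T b^1_Q\|_{q',Q}\le\|\T b^1_Q\|_{r,Q}\lesssim\|b^1_Q\|_{r,Q}\le C_0,
\]
and similarly $\|\T^*b^2_Q\|_{p',Q}\lesssim C_0$. So Theorem \ref{theor:model} applies to $\TT=T-\T$.
\end{proof}

\begin{remark}
The local bounds on $K$ enter none of the estimates. The $L^p$ norm of $\T$ depends only on $n$, $p$, $s$ and the constants in \eqref{eq:size} and \eqref{eq:reg}. The bound for $T$ depends in addition on $q$ and $C_0$.
\end{remark}

\begin{remark}
We do not treat the range $1/p+1/q>1$. It is covered in \cite{HN}, provided that $Tb^1_Q$ and $T^*b^2_Q$ are controlled on $2Q$.
\end{remark}

\section{Proof of Theorem \ref{theor:key}}\label{sec:proofkey}

Set
\[
c_m=\int w(z)\min(1,2^{-m}|z|)^{1/2}\,dz,\qquad\text{so that}\qquad\sum_{m\ge0}c_m\lesssim A.
\]
If $h$ is constant on the cubes of $\D_{i+1}$ and $t\in\RR^n$, then
\begin{equation}\label{eq:translate}
\|h(\cdot+t)-h\|_2\lesssim\min(1,2^i|t|)^{1/2}\|h\|_2 .
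\end{equation}
Indeed, the difference vanishes off the set $X$ of points $x$ such that $x$ and $x+t$ lie in different cubes of $\D_{i+1}$. Each of $X$ and $X+t$ fills a fraction at most $n2^{i+1}|t|$ of every such cube.

Since $\theta_j1=0$,
\[
|\theta_jh(x)|\le\int w(z)\,|h(x+2^{-j}z)-h(x)|\,dz .
\]
Minkowski's inequality and \eqref{eq:translate} give $\|\theta_j\Delta_if\|_2\lesssim c_{j-i}\|\Delta_if\|_2$. Moreover $\theta_jf=\sum_{i\le j}\theta_j\Delta_if$, and the functions $\theta_jf$ are orthogonal, both by \eqref{eq:theta}. Young's inequality on $\ZZ$ yields
\[
\|\Theta f\|_2^2=\sum_j\|\theta_jf\|_2^2\lesssim\sum_j\Big(\sum_{i\le j}c_{j-i}\|\Delta_if\|_2\Big)^2\lesssim A^2\|f\|_2^2 .
\]

Next, let $a\in L^2$ be supported in $Q\in\D_i$ and have integral $0$. For $j<i$ we have $E_{j+1}a=0$, hence $\theta_ja=\theta_j^*a=0$. Therefore
\[
\int_{\RR^n\setminus3Q}\big(|\Theta a|+|\Theta^*a|\big)\le2\|a\|_1\sum_{j\ge i}\int_{|z|\ge2^{j-i}}w\le2\|a\|_1\sum_{m\ge0}c_m\lesssim A\|a\|_1 .
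\]
Together with the $L^2$ bound, this is exactly what the Calder\'on--Zygmund decomposition requires to show that $\Theta$ and $\Theta^*$ are of weak type $(1,1)$. It also bounds them from $H^1_d$ to $L^1$. Interpolation and duality complete the proof. \qed

\section{Proof of Theorem \ref{theor:model}}\label{sec:proofmodel}

In this section $T$ is perfect dyadic, all cubes are dyadic, and $R'$ denotes a child of $R$. Fix $r$ as in the proof of Theorem \ref{theor:tb}. Then $b^1_Q\in L^r$ and $b^2_Q\in L^{r'}$, so all pairings below are defined. Write $[h]_R$ for the average of $h$ over $R$, and
\[
\Delta_Rh=\sum_{R'}([h]_{R'}-[h]_R)\one_{R'},\qquad\delta_Rh=\|\Delta_Rh\|_\infty .
\]
A tree with top $Q$ is a nonempty family of subcubes of $Q$ which contains, with any $R$, all cubes between $R$ and $Q$. If $\A$ is such a tree and $[h]_{R'}=O(1)$ for all children of all $R\in\A$, then
\begin{equation}\label{eq:orth}
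\sum_{R\in\A}(\delta_Rh)^2|R|\lesssim|Q| .
\end{equation}
Indeed, the $\Delta_Rh$ are orthogonal, and their sum over $\A$ down to any generation telescopes to a bounded function on $Q$.

\subsection*{Two identities}
Let $f\in L^r$ and $g\in L^{r'}$ have compact support. By (P3), $T(f\one_{R^c})$ and $T^*(g\one_{R^c})$ are constant on $R$. Call these constants $u_R(f)$ and $v_R(g)$. Since $\langle g\one_R,T(f\one_R)\rangle=\langle f\one_R,T^*(g\one_R)\rangle$, we have
\begin{equation}\label{eq:flux}
[gTf-fT^*g]_R=[g]_R\,u_R(f)-[f]_R\,v_R(g).
\end{equation}
If $R''\ne R'$ is another child of $R$, then $T(f\one_{R''})=[f]_{R''}T\one_{R''}$ on $R'$ by (P3). There, $T\one_{R''}$ is a constant, which is $O(1)$ by (P2) and \eqref{eq:hardy}. So the values $k_{R'}$ and $k^*_{R'}$ of $T\one_{R\setminus R'}$ and $T^*\one_{R\setminus R'}$ on $R'$ are $O(1)$, and
\begin{equation}\label{eq:incr}
\begin{aligned}
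u_{R'}(f)-u_R(f)&=[f]_R\,k_{R'}+O(\delta_Rf),\\
v_{R'}(g)-v_R(g)&=[g]_R\,k^*_{R'}+O(\delta_Rg).
\end{aligned}
\end{equation}

\subsection*{Stopping cubes}
Given $Q$, put $f=b^1_Q$. Let $\St^1(Q)$ consist of the maximal cubes $S\subset Q$ for which
\[
|[f]_S|<\tfrac12\qquad\text{or}\qquad\|f\|_{p,S}+\|Tf\|_{q',S}>\Lambda .
\]
Let $\Omega$ be the union of those of the first kind. Then
\[
|Q|=\int f\le\tfrac12|Q|+C_0|Q|^{1/p}|Q\setminus\Omega|^{1/p'},
\]
so $|Q\setminus\Omega|\ge2\eta|Q|$, where $2\eta=(2C_0)^{-p'}$. By \eqref{eq:test}, we can fix $\Lambda$, independent of $Q$, so that the cubes of the second kind have total measure at most $\eta|Q|$. Hence
\begin{equation}\label{eq:sparse}
\sum_{S\in\St^1(Q)}|S|\le(1-\eta)|Q| .
\end{equation}
The subcubes of $Q$ contained in no cube of $\St^1(Q)$ form a tree $\A^1(Q)$ with top $Q$. For $R\in\A^1(Q)$, H\"older's inequality gives
\begin{equation}\label{eq:cotlar}
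|R|\,u_R(f)=\langle b^2_R,T(f\one_{R^c})\rangle=\langle b^2_R,Tf\rangle-\langle T^*b^2_R,f\one_R\rangle=O(|R|).
\end{equation}
Using $[|f|]_{R'}\le2^n[|f|]_R$ and \eqref{eq:incr}, we find that for $R\in\A^1(Q)$,
\begin{equation}\label{eq:good}
|[f]_R|\ge\tfrac12\quad\text{and}\quad [f]_R,\ [f]_{R'},\ u_R(f),\ u_{R'}(f)\ \text{ are }O(1).
\end{equation}
Define $\A^2(Q)$ in the same way from $b^2_Q$ and $T^*$, with $p$ and $q$ exchanged. It has the same properties, with $v$ in place of $u$, and we may use the same $\eta$.

\subsection*{The antisymmetric part}
Set $a_R=\max_{R'}|k_{R'}-k^*_{R'}|$, which is formally $\delta_R(T1-T^*1)$.

\begin{lemma}\label{lemma:anti}
For every cube $Q$, $\ \sum_{R\subset Q}a_R^2|R|\lesssim|Q|$.
\end{lemma}

\begin{proof}
Iterating the stopping procedure, we partition the subcubes of $Q$ into trees $\A^1(S)$. By \eqref{eq:sparse}, their tops have total measure at most $|Q|/\eta$. We do the same with trees $\A^2(\tilde S)$. The nonempty intersections $\A=\A^1(S)\cap\A^2(\tilde S)$ again form a partition into trees, the top of $\A$ being the smaller of $S$ and $\tilde S$. Distinct trees have distinct tops, so these tops have total measure at most $2|Q|/\eta$.

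Fix such a tree $\A$, and let $f=b^1_S$, $g=b^2_{\tilde S}$ and $F=gTf-fT^*g$. For $R\in\A$, \eqref{eq:flux}, \eqref{eq:incr} and \eqref{eq:good} show that $[F]_{R'}=O(1)$ and that
\[
[F]_{R'}-[F]_R=[f]_R[g]_R\,(k_{R'}-k^*_{R'})+O(\delta_Rf+\delta_Rg).
\]
As $|[f]_R[g]_R|\ge\frac14$, we get $a_R\lesssim\delta_RF+\delta_Rf+\delta_Rg$. Apply \eqref{eq:orth} to $F$, $f$ and $g$, and sum over the trees.
\end{proof}

\subsection*{The testing condition}

\begin{lemma}\label{lemma:step}
For every cube $Q$,
\[
\int_Q|T^*\one_Q|\le\sum_{S\in\St^1(Q)}\int_S|T^*\one_S|+C|Q| .
\]
\end{lemma}

\begin{proof}
Let $f=b^1_Q$, $\A=\A^1(Q)$ and $G=fT^*\one_Q-Tf$. Abbreviate $u_R=u_R(f)$ and $v_R=v_R(\one_Q)$. By \eqref{eq:flux}, $[G]_R=[f]_Rv_R-u_R$ for all $R\subset Q$. For $R\in\A$, put
\[
Z_R=\frac{[G]_R}{[f]_R}=v_R-\frac{u_R}{[f]_R},\qquad N_R=\Delta_RG-Z_R\,\Delta_Rf .
\]
Note that $Z_Q=0$. On $R'$, by \eqref{eq:incr} and \eqref{eq:good},
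\begin{align*}
N_R=[G]_{R'}-Z_R[f]_{R'}
&=[f]_{R'}k^*_{R'}-(u_{R'}-u_R)+\frac{u_R}{[f]_R}\big([f]_{R'}-[f]_R\big)\\
&=[f]_R\,(k^*_{R'}-k_{R'})+O(\delta_Rf).
\end{align*}
Thus $|N_R|\lesssim\ep_R\lesssim1$, where $\ep_R=a_R+\delta_Rf$. By Lemma \ref{lemma:anti} and \eqref{eq:orth}, $\sum_{R\in\A}\ep_R^2|R|\lesssim|Q|$. Set
\[
M=\sum_{R\in\A}\frac{N_R}{[f]_R},\qquad H=\sum_{R\in\A}\ep_R^2\one_R .
\]
The first series is a sum of martingale differences, so it converges in $L^2$ and almost everywhere, and $\|M\|_2^2\lesssim|Q|$. Hence $\int_Q(|M|+H)\lesssim|Q|$. If $R$ and $R'$ are both in $\A$, then on $R'$,
\begin{equation}\label{eq:dZ}
Z_{R'}-Z_R=\frac{N_R}{[f]_{R'}}=\frac{N_R}{[f]_R}+O(\ep_R^2).
\end{equation}
We sum \eqref{eq:dZ} along the cubes of $\A$ that contain a given point $x\in Q$.

Suppose that $x$ lies in no cube of $\St^1(Q)$. For almost every such $x$, Lebesgue's differentiation theorem gives $|f(x)|\ge\frac12$, $|Tf(x)|\le\Lambda$, and $Z_R\to G(x)/f(x)$ as $R$ shrinks to $x$. So
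\[
T^*\one_Q(x)=\lim Z_R+O(1)=M(x)+O(1+H(x)).
\]
Suppose instead that $x\in S\in\St^1(Q)$, and let $R$ be the parent of $S$. The last term $N_R(x)/[f]_R$ of $M(x)$ is $O(1)$, so
\[
T^*\one_Q(x)-T^*\one_S(x)=v_R+k^*_S=Z_R+O(1)=M(x)+O(1+H(x)).
\]
Integrating over $Q$ proves the lemma.
\end{proof}

Fix a cube $Q_0$, and let $B=\sup_{Q\subset Q_0}|Q|^{-1}\int_Q|T^*\one_Q|$. This is finite by (P1) with $r=2$. Lemma \ref{lemma:step} and \eqref{eq:sparse} give $B\le(1-\eta)B+C$, so $B\le C/\eta$ whatever $Q_0$ is. The hypotheses are symmetric in $T$ and $T^*$. Therefore, for all cubes $Q$,
\begin{equation}\label{eq:T1}
\int_Q\big(|T\one_Q|+|T^*\one_Q|\big)\lesssim|Q| .
\end{equation}

\subsection*{Conclusion}
What remains is the dyadic form of the $T(1)$ theorem \cite{DJ,AHMTT}, whose proof we recall. For $R\subset Q$, the function $T\one_Q-T\one_R$ is constant on $R$. So by \eqref{eq:T1}, $T\one_Q$ has bounded dyadic mean oscillation on $Q$, and the John--Nirenberg inequality gives
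\[
\sum_{R\subset Q}\|\Delta_RT\one_R\|_2^2=\int_Q\big|T\one_Q-[T\one_Q]_Q\big|^2\lesssim|Q| .
\]
Since this holds for all $Q$, Carleson's embedding theorem gives
\[
\sum_R|[f]_R|^2\|\Delta_RT\one_R\|_2^2\lesssim\|f\|_2^2,
\]
and likewise for $T^*$. For $f,g\in L^2$ supported in $Q$, we sum \eqref{eq:bcr} and use (P1) and (P3) to obtain
\begin{multline*}
\langle g,Tf\rangle=[g]_Q[f]_Q\langle\one_Q,T\one_Q\rangle+\sum_{R\subset Q}\langle\Delta_Rg,T\Delta_Rf\rangle\\
+\sum_{R\subset Q}\Big([f]_R\langle\Delta_Rg,T\one_R\rangle+[g]_R\langle T^*\one_R,\Delta_Rf\rangle\Big).
\end{multline*}
The first term is $O(\|f\|_2\|g\|_2)$ by \eqref{eq:T1}, and so is the last sum by the Carleson estimates. For any two children of $R$, equal or not, $\langle\one_{R'},T\one_{R''}\rangle=O(|R|)$. Hence $|\langle\Delta_Rg,T\Delta_Rf\rangle|\lesssim\|\Delta_Rg\|_2\|\Delta_Rf\|_2$, which handles the remaining sum. Thus $|\langle g,Tf\rangle|\lesssim\|f\|_2\|g\|_2$, uniformly in $Q$.

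Finally, every compact set lies in a union of $2^n$ disjoint dyadic cubes, and the interaction of two different ones is controlled by (P2) and \eqref{eq:hardy}. So $T$ is bounded on $L^2(\RR^n)$. \qed

\end{document}
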